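# A sign argument for the p-cells of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen proved that the cells of the $p$-canonical basis of $S_n$ are given by the Robinson–Schensted correspondence. We give a one-page proof from three basic properties of the basis and textbook facts about tableaux. A basis element is invariant under its descents, while its coefficient functional changes sign under its ascents. Comparing the two gives one dominance inequality, which separates left, right and two-sided cells at once. A final section shortens the proof of Jensen's result in types $B$ and $C$.

## 1. Introduction

Let $p$ be a prime or $0$. Let $({}^p\underline H_w)$ be the $p$-canonical basis [JW] of the Hecke algebra $\mathcal H$ of $S_n$ over $\mathbb Z[v^{\pm1}]$. For $p=0$ it is the Kazhdan–Lusztig basis [EW].

Write $x\le_L y$, $x\le_R y$ or $x\le_{LR}y$ if ${}^p\underline H_x$ has nonzero coefficient in $h\,{}^p\underline H_y$, in ${}^p\underline H_y\,h'$ or in $h\,{}^p\underline H_y\,h'$, respectively, for some $h,h'\in\mathcal H$. The classes of the associated equivalence relations $\sim_L,\sim_R,\sim_{LR}$ are the left, right and two-sided *$p$-cells*. Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of $w$.

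**Theorem 1** (Jensen [J, Theorem 4.33]). *For every $p$ and all $x,y\in S_n$,*

$$
\begin{aligned}
x\sim_L y&\iff Q(x)=Q(y),\\
x\sim_R y&\iff P(x)=P(y),\\
x\sim_{LR} y&\iff Q(x)\text{ and }Q(y)\text{ have the same shape.}
\end{aligned}
$$

*In particular, the $p$-cells of $S_n$ are its Kazhdan–Lusztig cells.*

**Earlier proofs.** The case $p=0$ goes back to Kazhdan and Lusztig [KL], building on work of Joseph and Vogan [V]. Later proofs include those of Ariki [A] and Geck [Ge]. Jensen's proof for general $p$ has four steps.

1. A Knuth move does not change the right cell.
2. Knuth moves (star operations) carry left cells to left cells.
3. Descent sets and star operations together separate recording tableaux.
4. Two-sided cells are compared with those for $p=0$, whose classification is quoted.

He uses intersection forms for step 1 and systems of linear inequalities for step 2.

The simplest proof I know of is Pylyavskyy's [P, §3]. He works at $v=1$ with an arbitrary *positive basis*, and obtains steps 1 and 2 from a calculation in $S_3$. For step 3 he proves Vogan's separation lemma using dual equivalence. The two-sided cells are the subject of a separate theorem [P, Theorem 3.11].

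**What is new.** Our proof also applies to every positive basis. It keeps step 1 and replaces steps 2, 3 and 4 by a single short argument, Proposition 3. It needs no transport of cells by star operations, no separation lemma, no cell modules and no prior knowledge of Kazhdan–Lusztig cells.

Proposition 3 also shows that $x\le_L y$ implies $Q(x)\trianglelefteq Q(y)$ in the dominance order on standard tableaux. For the Kazhdan–Lusztig basis this is a theorem of He, Hu and Sun [HHS].

The sign cancellation we use is the classical one for Young symmetrizers [F, §§7.1–7.2]. It also underlies Geck's treatment of $p=0$ through the Murphy basis [Ge]. Here we apply it directly to one basis element and one coefficient functional, for each subgroup $S_k\subseteq S_n$.

## 2. Background

### The basis

We write permutations as words $w(1)\cdots w(n)$. Right multiplication by $s_i=(i\;\,i{+}1)$ exchanges positions $i$ and $i+1$. A simple transposition $s$ is a *descent* of $w$ if $ws<w$, and an *ascent* otherwise.

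Put $A=\mathbb R S_n$ and $b_s=1+s$. Call a basis $(c_w)_{w\in S_n}$ of $A$ *positive* if, for all $w$ and all simple $s$:

- **(B1)** $c_w-w$ is a linear combination of permutations shorter than $w$.
- **(B2)** $c_ws=c_w$ if $ws<w$, and $sc_w=c_w$ if $sw<w$.
- **(B3)** $c_wb_s$ and $b_sc_w$ are nonnegative combinations of basis elements.

This is equivalent to the definition in [P], by Lemma 2.1 there. At $v=1$ the element ${}^p\underline H_s$ becomes $b_s$, and the $p$-canonical basis becomes a positive basis. Indeed, by [JW, Proposition 4.2 and Lemma 4.3], it is unitriangular in the standard basis, its structure constants lie in $\mathbb N[v^{\pm1}]$, and ${}^p\underline H_s$ multiplies ${}^p\underline H_w$ by $v+v^{-1}$ on any side on which $s$ shortens $w$.

Fix a positive basis. Let $\phi_x(a)$ be the coefficient of $c_x$ in $a\in A$, and say that $c_x$ *occurs* in $a$ if $\phi_x(a)\ne0$. Draw a *left arrow* $y\to x$ labelled $s$ if $c_x$ occurs in $b_sc_y$, and a *right arrow* if it occurs in $c_yb_s$.

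Left and right multiplications commute, and by (B3) nothing cancels. So $c_x$ occurs in $b_{r_i}\cdots b_{r_1}\,c_y\,b_{t_1}\cdots b_{t_j}$ exactly when there is a path from $y$ to $x$ with left labels $r_1,\dots,r_i$ and right labels $t_1,\dots,t_j$.

Write $x\le_Ly$, $x\le_Ry$ or $x\le_{LR}y$ if there is a path from $y$ to $x$ of left arrows, of right arrows, or of arbitrary arrows. For the $p$-canonical basis these are the preorders of §1. To see this, note that products of the ${}^p\underline H_s$ span $\mathcal H$, so $h$ and $h'$ may be taken to be such products. The coefficients then lie in $\mathbb N[v^{\pm1}]$, and they vanish exactly when they vanish at $v=1$.

### Tableaux

A *Knuth move* changes three consecutive letters of a word by $\beta\alpha\gamma\leftrightarrow\beta\gamma\alpha$ or $\alpha\gamma\beta\leftrightarrow\gamma\alpha\beta$, where $\alpha<\beta<\gamma$. We use three standard facts [F, §§2.1, 2.3, 4.1].

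- **(T1)** Two words with distinct letters have the same insertion tableau if and only if they are connected by Knuth moves.
- **(T2)** A tableau is the insertion tableau of its *row word* (rows read left to right, bottom row first) and of its *column word* (columns read upwards, leftmost column first).
- **(T3)** The map $w\mapsto(P(w),Q(w))$ is a bijection from $S_n$ to pairs of standard tableaux of size $n$ and equal shape, and $P(w^{-1})=Q(w)$.

Let $\operatorname{sh}_k(w)$ be the shape of the insertion tableau of $w(1)\cdots w(k)$. By definition, $Q(w)$ records the sequence $\operatorname{sh}_1(w),\dots,\operatorname{sh}_n(w)$. We write $\lambda'$ for the transpose of a partition $\lambda$, and $\mu\trianglelefteq\lambda$ if $\mu_1+\dots+\mu_m\le\lambda_1+\dots+\lambda_m$ for all $m$.

## 3. The proof

The space $Ab_s=\{a\in A: as=a\}$ has dimension $n!/2$. By (B2) it contains the $n!/2$ elements $c_w$ with $ws<w$, so they span it. Hence

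$$
xs>x\quad\Longrightarrow\quad \phi_x(Ab_s)=0,\ \text{ that is, }\ \phi_x(as)=-\phi_x(a)\text{ for all }a\in A. \tag{1}
$$

By (B1), comparing longest terms gives

$$
ws>w\quad\Longrightarrow\quad \phi_{ws}(c_wb_s)=1. \tag{2}
$$

The following lemma is step 1. Its proof is a form of the $S_3$ calculation in [P, §3.1].

**Lemma 2.** *Suppose that $x$ and $y$ differ by a Knuth move in positions $i,i+1,i+2$. Then there are right arrows between them in both directions, with labels in $\{s_i,s_{i+1}\}$.*

*Proof.* Let $y$ be the shorter of the two. For either kind of move we can write $\{s_i,s_{i+1}\}=\{r,t\}$ so that
$$yt<y<yr=x<xt.$$
All arrows in this proof are right arrows. By (2) there is an arrow $y\xrightarrow{r}x$.

The braid relation gives $b_rb_tb_r-b_r=b_tb_rb_t-b_t$. Multiply this on the left by $c_x$, and also by $c_y$. Since $c_xb_r=2c_x$ and $c_yb_t=2c_y$, we get
$$
c_xb_tb_r\in c_x+Ab_t,\qquad c_yb_rb_t\in c_y+Ab_r .
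$$

By the first formula and (1), $c_x$ occurs in $c_xb_tb_r$. So there is a path $x\xrightarrow{t}z\xrightarrow{r}x$. Here $z\ne x$ by (1). Therefore $c_zb_r\neq2c_z$, and so $zr>z$ by (B2).

The path $y\xrightarrow{r}x\xrightarrow{t}z$ shows that $c_z$ occurs in $c_yb_rb_t$. By the second formula and (1), $z=y$. ∎

Regard $S_k$ as the subgroup of $S_n$ generated by $s_1,\dots,s_{k-1}$.

**Proposition 3.** *Let $1\le k\le n$. Suppose there is a path from $y$ to $x$ whose right arrows all have labels in $S_k$; the left arrows are unrestricted. Then $\operatorname{sh}_k(x)\trianglelefteq\operatorname{sh}_k(y)$.*

*Proof.* Put $\mu=\operatorname{sh}_k(x)$ and $\lambda=\operatorname{sh}_k(y)$. Knuth moves in the first $k$ positions do not change these shapes, and by Lemma 2 we can extend the path by such moves at either end. By (T1) and (T2) we may therefore assume that $x(1)\cdots x(k)$ is a row word and $y(1)\cdots y(k)$ is a column word. Then $\{1,\dots,k\}$ is partitioned in two ways:

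- into intervals $R_i$ of sizes $\mu_i$, on each of which $x$ increases;
- into intervals $C_j$ of sizes $\lambda'_j$, on each of which $y$ decreases.

The path gives $a\in A$ and $g\in\mathbb RS_k$ with $\phi_x(ac_yg)\neq0$. By linearity we may take $g\in S_k$.

Suppose that $g$ sends two distinct points of some $R_i$ into the same $C_j$, and let $\tau$ be the transposition of these two points. Then $\tau$ is a product of an odd number of ascents of $x$, while $g\tau g^{-1}$ is a product of descents of $y$. By (B2) and (1),
$$
\phi_x(ac_yg)=\phi_x\big(ac_y(g\tau g^{-1})g\big)=\phi_x(ac_yg\tau)=-\phi_x(ac_yg),
$$
a contradiction.

Thus $|g(R_i)\cap C_j|\le1$ for all $i,j$. For every $m$ it follows that
$$
\mu_1+\dots+\mu_m=\sum_j\big|g(R_1\cup\dots\cup R_m)\cap C_j\big|\le\sum_j\min(m,\lambda'_j)=\lambda_1+\dots+\lambda_m. \qquad ∎
$$

**Proof of Theorem 1.** We prove the three equivalences for every positive basis.

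If $P(x)=P(y)$, then $x\sim_Ry$ by (T1) and Lemma 2. If $x\sim_Ly$, then Proposition 3 applies in both directions for every $k$. So $\operatorname{sh}_k(x)=\operatorname{sh}_k(y)$ for all $k$, which says that $Q(x)=Q(y)$.

Let $\iota$ be the linear extension of $w\mapsto w^{-1}$. The basis $(\iota(c_{w^{-1}}))_w$ is again positive. Its arrows are obtained by inverting all vertices and exchanging left with right. Apply the previous paragraph to this basis and use (T3). We find that $Q(x)=Q(y)$ implies $x\sim_Ly$, and that $x\sim_Ry$ implies $P(x)=P(y)$.

If $x\sim_{LR}y$, then $x$ and $y$ have the same shape, by Proposition 3 with $k=n$. Conversely, if they have the same shape, (T3) gives $z$ with $P(z)=P(x)$ and $Q(z)=Q(y)$. Then $x\sim_Rz\sim_Ly$.

These descriptions do not depend on $p$ and include $p=0$. This gives the last assertion. ∎

## 4. Complement: types B and C

This section is not needed for Theorem 1. It treats the other application announced in [J].

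**Theorem 4** (Jensen [J]). *In types $B_n$ and $C_n$ with $p>2$, every Kazhdan–Lusztig left cell is a union of left $p$-cells.*

Like Jensen, we show that Vogan's generalized $\tau$-invariant is constant on left $p$-cells, and then quote Garfinkle's description of the Kazhdan–Lusztig cells. We simplify the first part by extending the matrix argument of [P, Lemma 3.1] to bonds of order $4$.

Let $W$ be the Weyl group, let $A=\mathbb RW$, and let $(c_w)$ be the $p$-canonical basis at $v=1$. Properties (B1)–(B3), (1) and (2) hold as before, and all structure constants are nonnegative integers. Since $p>2$, we have $c_{rtr}=b_rb_tb_r-b_r$ whenever $r,t$ are simple reflections with $rt$ of order $4$ [JW, §5.1].

Let $r,t$ be simple reflections with $rt$ of order $m\in\{3,4\}$. Let $D$ be the set of elements having exactly one of $r,t$ as a descent. It is partitioned into *strings* $ur<urt<\cdots$ and $ut<utr<\cdots$ of $m-1$ elements each, where $u$ is shortest in $u\langle r,t\rangle$. For $w\in D$, let $N(w)=\{wr,wt\}\cap D$ be the set of neighbours of $w$ in its string.

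Write $x\approx_0y$ if $x$ and $y$ have the same descents. Write $x\approx_{j+1}y$ if $x\approx_jy$ and, for every such pair $r,t$ with $x,y\in D$, the sets $N(x)$ and $N(y)$ meet the same $\approx_j$-classes. Garfinkle's theorem [Ga, Theorem 3.5.9] says that $x$ and $y$ lie in the same Kazhdan–Lusztig left cell if and only if $x\approx_jy$ for all $j$; see also [BG, §5].

*Proof of Theorem 4.* Fix $r,t$ as above. The left $A$-module
$$M=(Ab_r+Ab_t)/(Ab_r\cap Ab_t)$$
has basis $(c_w)_{w\in D}$, and we compare its vectors coefficientwise. Right multiplication by $r+t$ acts as $b_t$ on $Ab_r$ and as $b_r$ on $Ab_t$. It therefore induces an endomorphism $T$ of $M$ with a nonnegative integer matrix.

Put $\sigma=T$ if $m=3$, and $\sigma=T^2-1$ if $m=4$. In the second case $\sigma$ is also nonnegative, because it is right multiplication by $\frac12c_{rtr}$ on $Ab_r$ and by $\frac12c_{trt}$ on $Ab_t$.

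The sum of the elements of $\langle r,t\rangle$ equals $b_rb_tb_r-b_r$ if $m=3$, and $b_rb_tb_rb_t-2b_rb_t$ if $m=4$. The same holds with $r,t$ exchanged. Hence $T^2=1$ or $T^3=2T$, respectively, and in both cases $\sigma^2=1$. A nonnegative integer matrix with square $1$ is a permutation matrix. So $\sigma$ permutes $D$, and it preserves $\le_L$ because it commutes with $A$.

Let $e_1,\dots,e_{m-1}$ be the basis vectors of a string, in increasing order. By (2), $Te_i\ge e_{i+1}$ for $i\le m-2$. So $e_{m-1}$ occurs in $\sigma e_1$, and $\sigma$ exchanges $e_1$ and $e_{m-1}$. We claim that

$$Tc_w=\sum_{z\in N(w)}c_z\qquad(w\in D). \tag{3}$$

For $m=3$ this has just been shown. For $m=4$ we have $\sigma T=T\sigma=T$, so $Te_2\ge e_3$ implies $Te_2\ge e_1+e_3=T^2e_1$. The nonnegative vector $f=Te_1-e_2$ thus satisfies $Tf\le 0$, and hence $Tf=0$. Then $f+\sigma f=T^2f=0$, so $f=0$. This gives $Te_3=Te_1=e_2$ and $Te_2=e_1+e_3$, proving (3).

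Suppose $x\le_Ly$ in $D$. Then $ac_y\ge c_x$ for some product $a$ of elements $b_s$, and so $aTc_y\ge Tc_x$. By (3), each $x'\in N(x)$ satisfies $x'\le_Ly'$ for some $y'\in N(y)$.

If $x\sim_Ly$, we can continue to get $x'\le_Ly'\le_Lx''$ with $x''\in N(x)$. If $x''\ne x'$, then $\sigma$ exchanges them, so $x''\le_Lx'$. In either case $x'\sim_Ly'$. By symmetry, $N(x)$ and $N(y)$ meet the same left $p$-cells.

Finally, descents are constant on left $p$-cells, because the left ideal $Ab_s$ is spanned by the $c_w$ with $ws<w$. Induction on $j$ now shows that $x\sim_Ly$ implies $x\approx_jy$ for all $j$. Garfinkle's theorem completes the proof. ∎
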